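\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem*{thmp}{Main theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Nm}{\mathcal{N}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Capitulation for $\QQ(\sqrt{2p},i)$]{Capitulation of the $2$-ideal classes of
$\kk=\QQ(\sqrt{2p},i)$: a proof by three involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\equiv1\pmod 8$ be a prime with $(\frac2p)_4=(\frac p2)_4=-1$, and let
$\kk_2^{(2)}$ be the second Hilbert $2$-class field of $\kk=\QQ(\sqrt{2p},i)$.
Azizi and Taous found a presentation of $\Gal(\kk_2^{(2)}/\kk)$ and the capitulation
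kernels of the six unramified abelian extensions of $\kk$ of degree $2$ or $4$.
We give a short proof of their theorem, based on three inertia involutions that generate
$\Gal(\kk_2^{(2)}/\QQ(i))$. It needs neither the unit groups of multiquadratic fields,
nor Kuroda's class number formula, nor a classification of $2$-groups.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous red\'emontrons bri\`evement le th\'eor\`eme d'Azizi et Taous sur le deuxi\`eme
$2$-corps de classes de $\QQ(\sqrt{2p},i)$ et sur la capitulation, \`a l'aide de trois
involutions d'inertie au-dessus de $\QQ(i)$.
\end{abstract}
\maketitle

\section{Introduction}
For a number field $K$, let $C_{K,2}$ be its $2$-class group and $K_2^{(1)}$ its Hilbert
$2$-class field, both in the wide sense, and put $K_2^{(r+1)}=(K_2^{(r)})_2^{(1)}$. The
first two steps of the tower
\[K\subseteq K_2^{(1)}\subseteq K_2^{(2)}\subseteq\cdots\]
govern capitulation: by Artin's reciprocity law, $\Gal(K_2^{(2)}/K)$ determines which
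classes of $K$ become trivial in each subextension of $K_2^{(1)}/K$.

This note concerns the field $\kk=\QQ(\sqrt{2p},i)$. Its purpose is to give a simpler
proof of the following result of Azizi and Taous \cite{AT08}.

\begin{thmp}
Let $p\equiv1\pmod8$ be a prime with $(\frac2p)_4=(\frac p2)_4=-1$, and let
$\kk=\QQ(\sqrt{2p},i)$. Write $p=e^2+16f^2$ with positive integers $e,f$, and put
$\pi_1=e+4fi$, $\pi_2=e-4fi$. Denote by $\HH_1$, $\HH_2$, $\HH$ the primes of $\kk$
dividing $\pi_1$, $\pi_2$, $1+i$, and by $2^n$ the $2$-class number of $\QQ(\sqrt{-p})$.
\begin{enumerate}
\item $[\HH]=[\HH_1]=[\HH_2]$, and this class has order $2$.
\item The group $G=\Gal(\kk_2^{(2)}/\kk)$ is metacyclic, nonabelian and nonmodular, and
\[G=\langle a,b \;:\; a^{2^n}=b^4=1,\ b^{-1}ab=a^{-1+2^{n-1}}\rangle .\]
\item The field $\kk$ has three unramified quadratic extensions, and each has
capitulation kernel $\{1,[\HH]\}$.
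\item The field $\kk$ has three unramified abelian quartic extensions, and all eight
classes of $C_{\kk,2}$ capitulate in each of them.
\end{enumerate}
\end{thmp}

In \cite{AT08} the exponent in (2) is written $-1+k2^{n-1}$ with $k$ odd, which is the same
modulo $2^n$. The proof there determines fundamental units of $\QQ(\sqrt2,\sqrt p,i)$, and
computes the $2$-class numbers of fields of degree $4$, $8$ and $16$ from unit indices,
Hilbert symbols and the formulas of Kuroda and Wada. It then applies a criterion of
Benjamin, Lemmermeyer and Snyder for abelian towers, a classification of metacyclic
$2$-groups, and Terada's principal ideal theorem. The same authors returned to
metacyclicity in \cite{AT09,AT14}. In \cite[Th\'eor\`eme A]{AT14} they show, using results
of Blackburn, that a $2$-group with abelianization of type $(2,4)$ is metacyclic exactly
when a certain maximal subgroup has rank $2$. This shortens one step, but leaves the order
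of $G$ and its relations to be found.

None of these results is used here. We work in $\Gal(\kk_2^{(2)}/\QQ(i))$, which is
generated by inertia involutions $x,y,z$ above $1+i,\pi_1,\pi_2$, and we take $a=yz$ and
$b=xy$. Since $y$ inverts $a$, and inversion commutes with every automorphism of an
abelian group, a short argument shows that $b^2=xyxy$ commutes with $a$. The relations in
(2) follow. The order of $a$ comes from the normal closure of $x$: it has eight elements,
and its fixed field is the Hilbert $2$-class field of $\QQ(\sqrt{-p})$.

Several ingredients are borrowed. The statements of Theorems \ref{class}, \ref{cap} and
\ref{rank} are essentially in \cite{AT08}, as are the use of the fields
$\kk(\sqrt{\pi_j})$ and of the ambiguous class formula over $\QQ(\sqrt2,i)$; we prove all
three theorems directly. Generation by inertia involutions is a standard tool, used for
example in \cite{BL}. The Gaussian factorization in Lemma \ref{same} is a classical device,
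familiar from the work of Azizi, Zekhnini and Taous on the fields $\QQ(\sqrt d,i)$. The
proof of Theorem \ref{cap} adapts the classical argument for cyclotomic fields in
\cite[Theorem 4.14]{Wa}.

The following notation is kept throughout. The prime $p$ is as in the main theorem, that
is, $p\equiv9\pmod{16}$ and $2^{(p-1)/4}\equiv-1\pmod p$. The integers $e,f$ exist because
$p$ is a sum of two squares and $p\equiv 1\pmod 8$. Let $\zeta=(1+i)/\sqrt2$, and put
\[\kk^+=\QQ(\sqrt{2p}),\qquad R=\QQ(\sqrt2,\sqrt p),\qquad
\kk^*=\kk(\sqrt p)=\QQ(\zeta,\sqrt p).\]
Thus $R/\kk^+$ is an unramified quadratic extension, and $\kk^*$ is the genus field of
$\kk$. We write $\Nm$ for the norm of $\kk/\kk^+$, a bar for complex conjugation, and
$g^w=w^{-1}gw$. The derived and Frattini subgroups of a group $H$ are $H'$ and $\Phi(H)$.

\section{Preliminary results}
Besides the basic properties of the Artin symbol and of finite $2$-groups (chiefly
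Burnside's basis theorem), we use four classical results.

\begin{prop}[Artin; see \cite{Mi}]\label{artin}
Let $\kk\subseteq K\subseteq\kk_2^{(1)}$ and $H=\Gal(\kk_2^{(2)}/K)$. Under the Artin
isomorphisms $C_{\kk,2}\simeq G/G'$ and $C_{K,2}\simeq H/H'$, extension of ideals
corresponds to the transfer $V_{G\to H}$.
\end{prop}

We identify $C_{\kk,2}$ with $G/G'$. The transfer is transitive. For a subgroup $H$ of
index $2$ in any group $U$, and $w\in U\setminus H$, it is given by
\begin{equation}\label{ver}
V_{U\to H}(g)=g^2H'\quad(g\notin H),\qquad V_{U\to H}(g)=gg^wH'\quad(g\in H).
\end{equation}
Also, a class that capitulates in a quadratic extension has order at most $2$, as one sees
by taking norms.

\begin{prop}[Hilbert \cite{Hi}]\label{hilbert}
Let $\mu$ be an integer of a number field $K$, prime to $2$. If $(\mu)$ is the square of an
ideal and $\mu$ is a square modulo $4$, then no finite prime ramifies in $K(\sqrt\mu)/K$.
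\end{prop}

\begin{prop}[Chevalley \cite{Ch}]\label{chevalley}
Let $K$ be a number field with class number $1$ and unit group $E_K$, and let $L/K$ be a
quadratic extension ramified at exactly $t$ places. The number of classes of $L$ fixed by
$\Gal(L/K)$ is
\[2^{t-1}/[E_K:E_K\cap\Nm_{L/K}(L^\times)].\]
\end{prop}

Here the nontrivial automorphism inverts every class, so this number equals $2^\rho$, where
$\rho$ is the rank of $C_{L,2}$.

\begin{prop}[Genus theory; Scholz \cite{Sc}, see also \cite{Ka}]\label{scholz}
Let $p\equiv1\pmod8$ be prime. The $2$-class groups of $\QQ(\sqrt{-p})$ and
$\QQ(\sqrt{2p})$ are cyclic. If $(\frac2p)_4=(\frac p2)_4=-1$, then $\QQ(\sqrt{2p})$ has
$2$-class number $4$ and its fundamental unit $\epsilon$ has norm $-1$.
\end{prop}

\section{Structure of $C_{\kk,2}$}
The primes ramified in $\kk/\QQ(i)$ are $1+i$, $\pi_1$ and $\pi_2$, so $\HH^2=(1+i)$ and
$\HH_j^2=(\pi_j)$. As $\pi_j\equiv\pm1\pmod4$ and $-1=i^2$, Proposition \ref{hilbert} shows
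that the biquadratic extension
\[F=\kk(\sqrt{\pi_1},\sqrt{\pi_2})=\kk(\sqrt2,\sqrt{\pi_2})\]
of $\kk$ is unramified. It contains $\kk^*$. Put
\[\Gamma=\Gal(\kk_2^{(2)}/\QQ(i)),\qquad A=\Gal(\kk_2^{(2)}/\kk^*).\]
Then $\Gamma$ is a finite $2$-group, $[\Gamma:G]=[G:A]=2$, and $A$ is normal in $\Gamma$.
Since $\kk_2^{(2)}/\kk$ is unramified, the inertia groups in $\Gamma$ above
$1+i,\pi_1,\pi_2$ have order $2$ and meet $G$ trivially. Choose one above each of these
primes, call their generators $x,y,z$ respectively, and set
\[a=yz,\qquad b=xy.\]

\begin{lem}\label{gen}
We have $\Gamma=\langle x,y,z\rangle$ and $G=\langle a,b\rangle$. Moreover $a^y=a^{-1}$,
$a\in A$ and $b\notin A$.
\end{lem}
\begin{proof}
A maximal subgroup of $\Gamma$ containing $x,y,z$ would be normal of index $2$. Its fixed
field would be an unramified quadratic extension of $\QQ(i)$, and there is none. So
$x,y,z$ generate $\Gamma$, and $G$ consists of the words of even length in them. It is
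therefore generated by $xy=b$, $yz=a$ and $xz=ba$. Clearly $a^y=zy=a^{-1}$. Finally, $y$
and $z$ fix $\zeta$, since $p$ is unramified in $\QQ(\zeta)$. Hence $a\in A$, and then
$b\notin A$ because $A\ne G$.
\end{proof}

\begin{lem}\label{same}
We have $[\HH]=[\HH_1]=[\HH_2]$.
\end{lem}
\begin{proof}
Write $\epsilon=r+s\sqrt{2p}$ with $r,s\in\ZZ$, so that $(r+i)(r-i)=2ps^2$. As $r$ is odd,
the conjugates $r\pm i$ have greatest common divisor $1+i$. Hence
$(r+i)=(1+i)(\pi_j)(\gamma)^2$ as ideals, for some $j\in\{1,2\}$ and $\gamma\in\ZZ[i]$.
From $\epsilon^2=2r\epsilon+1$ we get $(\epsilon+i)^2=2\epsilon(r+i)$. Comparing squares of
ideals, we find
\[(\epsilon+i)=(1+i)(\gamma)\HH\HH_j,\qquad(\sqrt{2p})=(1+i)\HH_1\HH_2 .\]
The lemma follows, because each of the three classes has square $1$.
\end{proof}

\begin{thm}\label{class}
There is a class $\sigma\in C_{\kk,2}$ such that $\sigma^2=[\HH]$ and $\Nm\sigma$ has order
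$4$. With $\tau=\sigma\bar\sigma$, the group
$C_{\kk,2}=\langle\tau\rangle\times\langle\sigma\rangle$ is of type $(2,4)$, and
$A/G'=\langle\tau,\sigma^2\rangle$ is its subgroup of classes of order at most $2$.
\end{thm}
\begin{proof}
By Lemma \ref{gen}, $C_{\kk,2}$ is generated by two elements, so the Artin map induces an
isomorphism $C_{\kk,2}/C_{\kk,2}^2\simeq\Gal(F/\kk)$. We have
$\pi_2\equiv2e\pmod{\HH_1}$, while $(\frac2p)=1$ and
$(\frac ep)=(\frac pe)=(\frac{16f^2}e)=1$. So $\HH_1$ splits completely in $F$, and
$[\HH]=[\HH_1]=\sigma^2$ for some $\sigma\in C_{\kk,2}$.

The ideal $\Nm\HH$ of $\kk^+$ has square $(2)$. If it had a generator $\beta$, the totally
positive unit $\beta^2/2$ would be an even power of $\epsilon$, giving $\sqrt2\in\kk^+$.
Thus $(\Nm\sigma)^2\neq1$. So $\sigma$ has order $4$, and $\Nm\sigma$ generates the cyclic
group $C_{\kk^+,2}$ of order $4$.

The Artin symbol of $\sigma$ restricts on $R$ to that of $\Nm\sigma$, which is nontrivial.
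So $\sigma$ changes the sign of $\sqrt p$, and hence of exactly one of
$\sqrt{\pi_1},\sqrt{\pi_2}$. By complex conjugation, $\bar\sigma$ changes the sign of the
other one only. Therefore $\sigma$ and $\bar\sigma$ generate the noncyclic group
$C_{\kk,2}$, and both lie outside $A/G'$. Since $\tau^2=[\HH\bar\HH]=[\HH^2]=1$, the
theorem follows.
\end{proof}

\section{Capitulation in the genus field of $\kk$}
\begin{thm}\label{cap}
The capitulation kernel of $\kk^*/\kk$ is $\{1,[\HH]\}$.
\end{thm}
\begin{proof}
Put $\lambda=1+\zeta$. Then $(\lambda)^2=(1+i)$, so $\HH$ becomes $(\lambda)$ in $\kk^*$.
As the kernel lies in $\langle\tau,[\HH]\rangle$, it remains to exclude $\tau$.

The class $\tau$ is represented by the extension to $\kk$ of an ideal $\mathfrak a$ of
$\kk^+$ in the class $\Nm\sigma$. Suppose that $\mathfrak a$ becomes $(\alpha)$ in $\kk^*$.
Then $\alpha/\bar\alpha$ is a unit all of whose conjugates have absolute value $1$, so it is
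a root of unity. The roots of unity in $\kk^*$ are the powers of $\zeta$, say
$\alpha/\bar\alpha=\zeta^l$. Since $\lambda/\bar\lambda=\zeta$, the number
$\alpha\lambda^{-l}$ lies in $R$.

Let $v$ be a normalized valuation of $\kk^*$ above $2$. The ramification index of $2$ is $4$
in $\kk^*$ and $2$ in $R$, so $v(\lambda)=1$ and $v$ is even on ideals of $R$. Hence
$l=v(\mathfrak a)-v(\alpha\lambda^{-l})$ is even. The generator $\alpha\zeta^{-l/2}$ is then
real, so $\mathfrak a$ capitulates in the quadratic extension $R/\kk^+$. This is impossible,
as its class has order $4$.
\end{proof}

\begin{thm}\label{rank}
The group $C_{\kk^*,2}\simeq A/A'$ has rank at most $2$.
\end{thm}
\begin{proof}
The field $\QQ(\zeta)$ has class number $1$, and $\kk^*/\QQ(\zeta)$ is ramified exactly at
the four primes above $p$. A unit that is a norm is a square modulo each of these ramified
primes. But $\zeta$ has order $8$ in the residue field $\mathbb F_p$ and $16\nmid p-1$, so
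$\zeta$ is not a norm. By Proposition \ref{chevalley}, the rank is at most $4-1-1=2$.
\end{proof}

\section{Structure of $G=\Gal(\kk_2^{(2)}/\kk)$}
By Lemma \ref{gen} and Theorem \ref{class}, the classes $aG'$ and $bG'$ form a basis of
$G/G'$, of orders $2$ and $4$. In particular
\[b^2G'=[\HH],\qquad A/G'=\langle aG',b^2G'\rangle .\]
Theorem \ref{cap} thus says that $V_{G\to A}(b^2)$ is trivial and that $V_{G\to A}(a)$ has
order $2$. By \eqref{ver}, this means that
\begin{equation}\label{key}
b^4\in A',\qquad aa^b\text{ has order $2$ modulo }A'.
\end{equation}
Let $2^m$ be the order of $a$, and let $u=a^{2^{m-1}}$.

\begin{thm}\label{rel}
The group $A=\langle a,b^2\rangle$ is abelian, $G'=\langle a^2\rangle$, $b^4=1$ and
$a^b=a^{-1}u$. Moreover $m\geq3$ and $|G|=2^{m+2}$.
\end{thm}
\begin{proof}
The quotient $A/G'$ is of type $(2,2)$, and $[A:\Phi(A)]\le4$ by Theorem \ref{rank}. Hence
$\Phi(A)=G'$. It follows that $A=\langle a,b^2\rangle$ and that $G'/A'$ is the group of
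squares in $A/A'$. As $b^4\in A'$, we obtain
\[G'=\langle a^2\rangle A'.\]
The subgroup $B=\langle a\rangle A'$ therefore contains $G'$, so it is normal in $G$. It is
also normalized by $y$, so it is normal in $\Gamma$.

Suppose that $A'\ne1$. Since $A'$ is normal in the $2$-group $\Gamma$, it has a subgroup $N$
of index $2$ that is normal in $\Gamma$, and $A'/N$ is central in $\Gamma/N$. Then $B/N$ is
abelian. The element $y$ acts on it by inversion, because it does so on $\langle a\rangle$
and on $A'/N$. Inversion commutes with the action of $x$, so $b^2=xyxy$ acts on $B/N$ as
$x^2y^2=1$ does. Thus $a$ and $b^2$ commute modulo $N$, which gives $A'\subseteq N$, a
contradiction.

So $A'=1$, $G'=\langle a^2\rangle$ and $|G|=8|G'|=2^{m+2}$. The subgroup
$B=\langle a\rangle$ is normal, so it contains $aa^b$. Its only element of order $2$ is $u$,
and \eqref{key} now reads $b^4=1$ and $aa^b=u$. Finally, $m=1$ would give $a^b=1$, and $m=2$
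would give $a^b=a$ although $G'=\langle a^2\rangle\ne1$.
\end{proof}

\begin{thm}\label{order}
We have $m=n$.
\end{thm}
\begin{proof}
Let $\Delta$ be the normal closure of $x$ in $\Gamma=\langle a,b,x\rangle$. We compute its
index in two ways. From $x=by$ we get
\[a^x=(a^{-1}u)^y=a\cdot u,\qquad b^x=yx=b^{-1}=b\cdot b^2 .\]
So $\Delta$ contains the commutators $a^{-1}a^x=u$ and $b^{-1}b^x=b^2$. These two distinct
involutions commute with $a$, $b$ and $x$, and $x$ is central modulo
$\langle u,b^2\rangle$. Hence $\Delta=\langle x,u,b^2\rangle$ has order $8$, and
$[\Gamma:\Delta]=2^m$.

On the other hand, the fixed field $M$ of $\Delta$ is the largest subextension of
$\kk_2^{(2)}/\QQ(i)$ unramified at $1+i$. It is Galois over $\QQ$ and contains $\sqrt p$,
hence also $E=\QQ(\sqrt{-p})$. In each of $M$ and $E$, the only ramified rational primes are
$2$ and $p$, both with ramification index $2$. So $M/E$ is an unramified $2$-extension. By
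Proposition \ref{scholz} its Galois group has cyclic abelianization, and is therefore
cyclic. Thus $M\subseteq E_2^{(1)}$.

Conversely, $E\subseteq\kk^*\subseteq\kk_2^{(1)}$ gives $E_2^{(1)}\subseteq\kk_2^{(2)}$. The
prime $2$ has ramification index $2$ in $E_2^{(1)}$, so $1+i$ is unramified in
$E_2^{(1)}/\QQ(i)$. Hence $M=E_2^{(1)}$, and
\[2^m=[\Gamma:\Delta]=[M:\QQ(i)]=[M:E]=2^n.\qedhere\]
\end{proof}

\section{Proof of the main theorem}
(1) The equalities are Lemma \ref{same}, and $[\HH]=\sigma^2$ has order $2$ by Theorem
\ref{class}.

\smallskip
(2) By Theorems \ref{rel} and \ref{order}, the generators $a,b$ satisfy the stated
relations. These define a group of order at most $2^{n+2}=|G|$, so they form a presentation
of $G$, and $G$ is metacyclic. It is neither abelian nor modular, since $|G'|=2^{n-1}\geq4$,
whereas the derived subgroup of a modular group has order $2$.

\smallskip
(3) As $G/G'$ is of type $(2,4)$, the group $G$ has three subgroups of index $2$. Theorem
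\ref{cap} deals with $A$. The other two are $H=\langle a^2,c\rangle$ with $c=b$ or $c=ab$,
and neither contains $a$. Since $c$ inverts $a^2$, we have $H'=\langle a^4\rangle$. By
\eqref{ver},
\[V_{G\to H}(b^2)=b^2(b^2)^aH'=H',\qquad V_{G\to H}(a)=a^2H'\ne H'.\]
The capitulation kernel lies in $\langle aG',b^2G'\rangle$, so it equals
$\langle b^2G'\rangle=\{1,[\HH]\}$.

\smallskip
(4) The group $G/G'$ has three subgroups $H/G'$ of index $4$. Each has order $2$, so $H$ is
a subgroup of index $2$ in the abelian group $A$. By \eqref{ver}, $V_{A\to H}$ is the
squaring map. Since $V_{G\to A}(a)=u$ and $V_{G\to A}(b)=b^2$, transitivity gives
\[V_{G\to H}(a)=u^2=1,\qquad V_{G\to H}(b)=b^4=1 .\]
So all eight classes capitulate in the fixed field of $H$. \qed

\begin{rem}
The group $\Gal(\kk_2^{(3)}/\kk_2^{(1)})$ has cyclic abelianization $G'$, so it is cyclic.
We thus also recover the equality $\kk_2^{(3)}=\kk_2^{(2)}$ of \cite{AT08}.
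\end{rem}

\end{document}
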